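\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks[4]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\vk}[1]{\boldsymbol{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\X}{\vk{X}}
\newcommand{\Y}{\vk{Y}}
\newcommand{\V}{\vk{V}}
\newcommand{\Z}{\vk{Z}}
\newcommand{\m}{\vk{m}}
\newcommand{\n}{\vk{n}}
\newcommand{\x}{\vk{x}}
\newcommand{\y}{\vk{y}}
\newcommand{\z}{\vk{z}}
\newcommand{\bb}{\vk{b}}
\newcommand{\al}{\vk{\alpha}}
\newcommand{\bmu}{\vk{\mu}}
\newcommand{\et}{\vk{\eta}}
\newcommand{\ze}{\vk{\zeta}}
\newcommand{\vn}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

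\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{korr}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title[Hitting a cone in high dimension]{Hitting a cone by correlated Brownian motion with drift: dimension-free bounds and exact asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} Let $\X$ be a correlated $d$-dimensional Brownian motion, let $\cU$ be a closed convex cone, and let $\al,\bmu\in\cU$. We determine
\[
\pk{\exists_{t\le T}\ \X(t)-\bmu t\in\al+\cU},\qquad 0<T\le\infty,
\]
up to absolute constant factors. The estimate is not asymptotic, and its constants do not depend on the dimension, the cone, the covariance, the drift, the starting point or the horizon. It involves only the law of the process at single times. We prove such an estimate also for fractional Brownian motion of every Hurst index, and for a class of stationary Gaussian processes. For the Brownian orthant problem we then obtain the exact asymptotics and the conditional law of the passage time uniformly in $d$, provided that the probability is smaller than every power of $d$ and the inverse correlation matrix stays bounded.

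{\bf Key Words:} simultaneous ruin; high dimension; convex cone; log-concavity; Gaussian surface area; fractional Brownian motion; Pickands constants; first passage time.

{\bf AMS Classification:} Primary 60G15; secondary 60G70, 52A40

\section{Introduction}

Let $\X(t)=A\vk B(t)$, $t\ge0$, where $A\in\R^{d\times d}$ is non-singular and the coordinates of $\vk B$ are independent standard Brownian motions. Put $\Sigma=AA^\top$. For a closed convex cone $\cU$ with non-empty interior and $0<T\le\infty$, we study
\begin{equation}\label{eq:P}
P_T=\pk{\exists_{0\le t\le T}\ \X(t)-\bmu t\in\al+\cU},
\end{equation}
the probability that the process with drift $-\bmu$, started at $-\al$, reaches $\cU$ by time $T$. If $\cU=[0,\infty)^d$, this is the probability of simultaneous ruin of $d$ portfolios with capitals $\alpha_i$ and net premium rates $\mu_i$.

For the orthant, D\c{e}bicki, Hashorva, Ji and Rolski \cite{DHJR} replaced $\al$ by $u\al$ and proved that
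\begin{equation}\label{eq:DHJR}
P_\infty\sim C_I\cH_I\,u^{(1-\sharp I)/2}e^{-\widehat gu/2},\qquad u\to\infty,
\end{equation}
which sharpens the logarithmic asymptotics of \cite{DKMR}. The index set $I$ and the constants $C_I,\widehat g$ come from a quadratic programming problem, and $\cH_I$ is a multidimensional Pickands constant. Results of this type are now known for random walks \cite{PB}, for fractional Brownian motion \cite{DJN}, and for large classes of vector-valued Gaussian processes and their functionals \cite{DHJT,DHW,ISN}. In all of them the dimension and the covariance are fixed while the level grows. They do not give the size of \eqref{eq:P} for a given model, and they do not apply when the event is rare because there are many components.

The known non-asymptotic bounds go back to Korshunov and Wang \cite{KW}. For the orthant, $\bmu=\vk0$ and $T<\infty$, they showed that
\[
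1\le P_T/\pk{\X(T)\ge\al}\le1/\pk{\X(T)\ge\vk0};
\]
see \cite{DHK,Kr,BDK} for drifts, other sets and other processes. For independent components the two sides differ by the factor $2^d$. Large $d$ was also studied in \cite{BK}, without drift, by an approximation and by simulation. We know of no earlier matching bounds for \eqref{eq:P} with constants independent of $d$.

This paper gives such bounds whenever $\al,\bmu\in\cU$. For the orthant this means that capitals and net premium rates are non-negative. A special case of Theorem \ref{th:main} is
\begin{equation}\label{eq:intro}
P_T\asymp\min\Bigl\{1,\ \frac{W_1W_2}{1+\ln(W_2/W_3)}\int_0^T\pk{\X(t)-\bmu t\in\al+\cU}\frac{dt}t\Bigr\},
\end{equation}
with \emph{absolute} constants. The numbers $W_1\ge W_2\ge W_3$ are explicit functionals of a Gaussian surface measure. For the orthant they are computed from the gradient of the multivariate normal tail. Theorem \ref{th:main} does not use the Markov property, and it covers fractional Brownian motion with constants that depend only on the Hurst index.

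Our second result, Theorem \ref{th:exact}, concerns the Brownian orthant problem with $T=\infty$. It gives the exact asymptotics and the conditional law of the passage time along any sequence of models in which the inverse correlation matrix is bounded and $\ln(1/P_\infty)/\ln(2d)\to\infty$. In the scaling of \eqref{eq:DHJR} the dimension may thus be as large as $e^{o(u)}$. One may also fix the capital and let $d\to\infty$.

The proofs do not use the double sum method. In logarithmic time, \eqref{eq:P} is the probability that the graph of a stationary process meets a convex subset of space-time. Log-concavity then bounds the measure of every perturbation of this set by the exponential of its first variation (Lemma \ref{lem:tangent}). Applied to unions of translates, this gives the upper bound. Applied to intersections, it controls the second moment of the sojourn time and gives the lower bound.

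Several ingredients are borrowed. Lemma \ref{lem:tangent} is a form of Minkowski's first inequality for log-concave measures \cite{MR,Liv,KL}. Comparing a hitting probability with the mean sojourn time divided by the size of a cluster is the clumping heuristic of Aldous \cite{Al}. Lemma \ref{lem:small} uses the adaptive sampling of Deshpande and Varadarajan \cite{DV}. Lemma \ref{lem:crit} adapts the classical stopping time argument for planar Brownian motion; for the related problem of polarity of points in the critical dimension see \cite{Ta,HLX}.

Section 2 defines the quantities that enter the answer. Section 3 states the results and treats special cases. The proofs are in Section 4, except for those of four lemmas, which are in the Appendix.

\section{Preliminaries}

Vectors of $\R^d$ are written in bold, and inequalities and maxima of vectors are component-wise. We write $\x\cdot\y$ for the scalar product and $|\x|$ for the Euclidean norm. The standard Gaussian measure on $\R^d$ is $\gamma$, its density is $\varphi$, and $\V$ is a random vector with law $\gamma$. The tail of the standard normal law on $\R$ is $\Psi$. The relation $f\asymp g$ means $cg\le f\le Cg$, where the positive constants $c,C$ may change from line to line.

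Let $\Y(s)$, $s\in\R$, have $d$ independent coordinates, each a continuous centered stationary Gaussian process with variance one and correlation function $r$. We assume that, for some $H\in(0,1)$ and $K_0\ge1$ and all $h>0$,
\begin{equation}\label{eq:A}
1-r(h)\le K_0h^{2H},\qquad \Var\bigl(Y_1(h)\mid Y_1(s),\,s\le0\bigr)\ge\frac{\sigma(h)^2}{K_0},\qquad\int_0^\infty|r(s)|\,ds\le K_0,
\end{equation}
where $\sigma(h)=\min(h,1)^H$. \emph{Unless stated otherwise, constants depend only on $H$ and $K_0$.} Since $1-r(h)^2\ge\sigma(h)^2/K_0$, we have
\begin{equation}\label{eq:r}
c\,\sigma(h)^2\le1-|r(h)|\le1-r(h)\le C\sigma(h)^2,\qquad 1+r(h)\ge c.
\end{equation}

Let $\Gamma(ds,d\y)=ds\,\gamma(d\y)$ on $\R\times\R^d$. A closed convex set $\cA\subset\R\times\R^d$, with sections $\cA_s=\{\y:(s,\y)\in\cA\}$, is called \emph{admissible} if
\begin{equation}\label{eq:adm}
0<S:=\Gamma(\cA)<\infty\qquad\text{and}\qquad\lambda\cA_s\subset\cA_s\quad\text{for all }\lambda\ge1,\ s\in\R.
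\end{equation}
We put $E_s=\{\Y(s)\in\cA_s\}$ and $p(s)=\gamma(\cA_s)$, so that $S=\int p(s)\,ds$ is the mean sojourn time.

Give $\partial\cA$ its surface measure multiplied by $\varphi(\y)/S$, and let $\omega$ be the image of this measure under the inner unit normal $u=(u_0,\n)\in\R\times\R^d$. The measure $\omega$ is finite, because the integrable log-concave function $1_\cA\varphi$ decays exponentially. Define
\begin{equation}\label{eq:par}
\begin{gathered}
N(h,\z)=\int|hu_0+\z\cdot\n|\,d\omega,\qquad \m=\int\n\,d\omega,\\
w_j=\min_{\dim L\le j-1}\int\dist(\n,L)\,d\omega,\qquad
\beta=\min_{\vk v\in\R^d}\bigl\{|\vk v|^{1/(1-H)}+N(1,\vk v)\bigr\},
\end{gathered}
\end{equation}
where $L$ runs over linear subspaces of $\R^d$. Informally, $1/w_1\le1/w_2\le\cdots$ are successive widths of the sections, and $\beta$ is the rate at which the sections move away from a typical path. With $k=\lfloor1/H\rfloor$ we set
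\begin{equation}\label{eq:Lambda}
W_j=1+|\m|+\beta^H+w_j,\qquad
\Lambda=\begin{cases}W_1\cdots W_k\,W_{k+1}^{1/H-k},&1/H\notin\mathbb N,\\[1mm]
\dfrac{W_1\cdots W_k}{1+\ln(W_k/W_{k+1})},&1/H\in\mathbb N.\end{cases}
\end{equation}

\begin{lem}\label{lem:tangent}
Let $\cA$ be admissible. For every non-empty compact set $G\subset\R\times\R^d$,
\begin{equation}\label{eq:union}
\Gamma(\cA-G)\le S\exp\Bigl(\int\max_{g\in G}\,g\cdot u\ \omega(du)\Bigr).
\end{equation}
For all $h\in\R$ and $\vk a,\z\in\R^d$,
\begin{equation}\label{eq:inter}
\Gamma\bigl\{(s,\y):\ \y+\vk a+\z\in\cA_{s+h},\ \ \y+\vk a-\z\in\cA_{s-h}\bigr\}\le S\,e^{\m\cdot\vk a-N(h,\z)}.
\end{equation}
\end{lem}

\subsection*{The cone model}
From now on we allow the coordinates of $\vk B$ in \eqref{eq:P} to be independent fractional Brownian motions with Hurst index $H$. We assume that
\begin{equation}\label{eq:sign}
\al,\bmu\in\cU,\qquad-\al\notin\cU,\qquad\text{and }-\bmu\notin\cU\text{ if }T=\infty.
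\end{equation}
The process $\Y(s)=e^{-Hs}\vk B(e^s)$ has $r(h)=\cosh(Hh)-\frac12(2\sinh(h/2))^{2H}$ for $h\ge0$. It satisfies \eqref{eq:A} with $K_0=K_0(H)$; the second condition follows from the moving average representation of $\vk B$. We have $P_T=\pk{\bigcup_sE_s}$ for
\begin{equation}\label{eq:ruinset}
\cA=\{(s,\y):\ s\le\ln T,\ A\y\in\bb(s)+\cU\},\qquad\bb(s)=\al e^{-Hs}+\bmu e^{(1-H)s},
\end{equation}
and $S$ is the integral in \eqref{eq:intro}.

\subsection*{The orthant model}
If $\cU=[0,\infty)^d$, we always rescale the coordinates so that $\Sigma_{ii}=1$. The rows $\n_1,\dots,\n_d$ of $A$ are then unit vectors. Put
\[
F(\x)=\pk{\X(1)\ge\x},\qquad\eta_i=-\frac1S\int_{-\infty}^{\ln T}\partial_iF(\bb(s))\,ds,\qquad w=\sum_{i=1}^d\eta_i.
\]
Since $-\partial_iF(\bb(s))$ is the Gaussian area of the $i$th face of $\cA_s$, we have $\int f(\n)\,d\omega=\sum_i\eta_if(\n_i)$ for every positively $1$-homogeneous $f$. In particular,
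\[
|\m|^2=\et^\top\Sigma\et,\qquad w_j=\min_{\dim L\le j-1}\sum_i\eta_i\dist(\n_i,L),\qquad|\m|\le w_1=w.
\]

\begin{lem}\label{lem:par}
(i) Under \eqref{eq:sign}, the set \eqref{eq:ruinset} is admissible and $\beta\le2|\m|^2$.

(ii) In the orthant model, $w\le w_{k+1}+\sqrt k\,|\m|$ if all entries of $\Sigma$ are non-negative. If the operator norm of $\Sigma^{-1}$ is at most $K$, then $w\le\sqrt{(k+1)K}\,(w_{k+1}+|\m|)$.
\end{lem}

Both lemmas are proved in Section \ref{app:geom}.

\section{Main Results}

\begin{theo}\label{th:main}
Let $\Y$ satisfy \eqref{eq:A}. There are $c,C>0$, depending only on $H$ and $K_0$, such that for every $d\ge1$ and every admissible set $\cA\subset\R\times\R^d$,
\[
c\min\{1,S\Lambda\}\le\pk{\exists_{s\in\R}\ (s,\Y(s))\in\cA}\le C\min\{1,S\Lambda\}.
\]
\end{theo}

Together with Lemma \ref{lem:par}, this gives at once the following.

\begin{korr}\label{cor:ruin}
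Assume \eqref{eq:sign}.

(i) We have $P_T\asymp\min\{1,S\Lambda\}$, with constants depending only on $H$. If $H\le1/2$, the term $\beta^H$ can be deleted from \eqref{eq:Lambda}. In particular, for Brownian motion \eqref{eq:intro} holds with $W_j=1+|\m|+w_j$ and absolute constants.

(ii) In the orthant model with non-negative correlations, $\Lambda\asymp(1+w)^{1/H}+\beta$. For Brownian motion this gives, with absolute constants,
\begin{equation}\label{eq:simple}
P_T\asymp\min\{1,\ S(1+w)^2\}.
\end{equation}
For correlations of arbitrary signs the same holds with constants that depend also on an upper bound for $\|\Sigma^{-1}\|$.
\end{korr}

We turn to exact asymptotics in the orthant model with $H=1/2$ and $T=\infty$. Define
\begin{equation}\label{eq:H}
\bar\bmu=\frac{\et^\top\Sigma\et}{2\,\et\cdot\bmu}\,\bmu,\qquad
\cH=\lim_{R\to\infty}\frac1R\int_{\R^d}\pk{\exists_{t\in[0,R]}\ \X(t)-\bar\bmu t\ge\x}\prod_{i=1}^d\eta_ie^{\eta_ix_i}\,d\x.
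\end{equation}
Up to normalization, $\cH$ is a Pickands constant of the type introduced in \cite{DHJR}. The limit exists by subadditivity; see Section \ref{sec:exact}. Let $\tau=\inf\{t\ge0:\X(t)-\bmu t\ge\al\}$.

\begin{theo}\label{th:exact}
Fix $K\ge1$. Consider any sequence of Brownian orthant models $(d,\Sigma,\al,\bmu)$ with $T=\infty$ and $\al,\bmu\in[0,\infty)^d\setminus\{\vk0\}$ such that
\[
\|\Sigma^{-1}\|\le K\qquad\text{and}\qquad\frac{\ln(1/P_\infty)}{\ln(2d)}\to\infty.
\]
Then $P_\infty\sim S\cH$, and
\[
\sup_{x>0}\Bigl|\pk{\tau\le x\mid\tau<\infty}-\frac1S\int_0^x\pk{\X(t)-\bmu t\ge\al}\frac{dt}t\Bigr|\to0.
\]
\end{theo}

\begin{remark}
As $P_\infty\le\min_ie^{-2\alpha_i\mu_i}$, the growth condition holds if $\ln(2d)=o(\max_i\alpha_i\mu_i)$. In general it can be checked with \eqref{eq:simple}. No index sets appear in Theorem \ref{th:exact}. So even for fixed $d$ it covers the transitions at which the set $I$ in \eqref{eq:DHJR} changes.
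\end{remark}

\begin{remark}
The asymptotics \eqref{eq:DHJR} allow some $\alpha_i$ and $\mu_i$ to be negative. Our results do not, and \eqref{eq:simple} is false in that generality. Indeed, take three independent components with $\al=(-M,M,1)$ and $\bmu=(M,-M,1)$. Looking at $t=1$ gives $P_\infty\ge\Psi(2)/4$, whereas $S\asymp1/M$ and $w\asymp1$ as $M\to\infty$.
\end{remark}

The special cases below concern the Brownian orthant model with $T=\infty$. The corollaries are proved in Section \ref{sec:cases}.

\subsection{Independent components}

\begin{korr}\label{cor:iid}
There is a universal constant $\cH_*\in(0,\infty)$ with the following property. Fix $\alpha,\mu>0$, and put $x=2\sqrt{\alpha\mu}$ and $\mathfrak h=-\Psi'(x)/\Psi(x)$. As $d\to\infty$,
\[
\pk{\exists_{t\ge0}\ \forall_{i\le d}\ B_i(t)-\mu t\ge\alpha}\sim\cH_*\sqrt{8\pi/x}\ (\mathfrak hd)^{3/2}\,\Psi(x)^d.
\]
Given $\tau<\infty$, the variable $\frac12\sqrt{x\mathfrak hd}\,\ln(\mu\tau/\alpha)$ is asymptotically standard normal.
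\end{korr}

\subsection{Positively correlated components}
Here a single Gaussian orthant probability determines the order of $P_\infty$.

\begin{korr}\label{cor:pos}
Suppose that $\Sigma_{ij}\ge\varrho>0$, $\alpha_i=\alpha>0$ and $\mu_i=\mu>0$ for all $i,j$, and that $x=2\sqrt{\alpha\mu}\ge1$. Put $p_0=\pk{\min_iX_i(1)\ge x}$. Then, with constants depending only on $\varrho$,
\[
P_\infty\asymp x^{-1/2}\,p_0\,\bigl(\ln(1/p_0)\bigr)^{3/4}.
\]
\end{korr}

\subsection{Multidimensional Pickands constants}
Let $\al,\bmu>\vk0$. The constant $\cH_I$ in \eqref{eq:DHJR} involves only the coordinates in $I$, so we delete the others and assume $I=\{1,\dots,d\}$. As in \cite{DHJR}, put $t_0=(\al^\top\Sigma^{-1}\al/\bmu^\top\Sigma^{-1}\bmu)^{1/2}$. Then $\vk a:=\Sigma^{-1}(\al+t_0\bmu)/t_0>\vk0$, and
\[
\cH_I=\lim_{R\to\infty}\frac1R\int_{\R^d}e^{\vk a\cdot\x}\,\pk{\exists_{t\in[0,R]}\ \X(t)-\bmu t>\x}d\x.
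\]

\begin{korr}\label{cor:pick}
Let $\widetilde W_j=\sqrt{\vk a^\top\Sigma\vk a}+\min_{\dim L\le j-1}\sum_ia_i\dist(\n_i,L)$. With absolute constants,
\[
\cH_I\prod_ia_i\asymp\frac{\widetilde W_1\widetilde W_2}{1+\ln(\widetilde W_2/\widetilde W_3)}.
\]
\end{korr}

In \cite{DHJR} the left side is shown to be finite and at least $\vk a^\top\Sigma\vk a/32$. For independent identical components that lower bound is too small by a factor of order $d$.

\subsection{A nearly singular three-dimensional case}
The logarithm in \eqref{eq:intro} does occur. Let $d=3$, $\Sigma_{ij}=(\vn^2-1)/2$ for $i\ne j$, and $\alpha_i=\mu_i=\vn\le1/2$. The sections $\cA_s$ are triangular cones with opening of order $\vn$, and $S\asymp\vn^2$, $\eta_i\asymp1/\vn$. The vectors $\n_i$ are within $O(\vn)$ of three coplanar unit vectors at mutual angles $2\pi/3$. Hence $W_1\asymp W_2\asymp1/\vn$ and $W_3\asymp1$, which gives $P_\infty\asymp1/\ln(1/\vn)$.

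\section{Proofs of Main Results}

\subsection{The lower bound in Theorem \ref{th:main}}
Put $q(x)=\prod_{j=1}^{k+1}(1+xw_j)^{-1}$. This function is non-increasing, and $q(ax)\le a^{-k-1}q(x)$ for $0<a\le1$.

\begin{lem}\label{lem:small}
For all $h\in\R$, $\vk a\in\R^d$ and $x>0$ we have $\E\,e^{-N(h,\vk a+x\V)}\le Cq(x)$.
\end{lem}

\begin{proof}
Let $l$ be the number of indices $j\le k+1$ with $w_j>0$. Independently of $\V$, choose random normals $u^j=(u^j_0,\n^j)$, $j=1,\dots,l$, one after another. Given the earlier ones, let $L_j=\operatorname{span}(\n^1,\dots,\n^{j-1})$, and draw $u^j$ from the probability measure proportional to $\dist(\n,L_j)\,\omega(du)$. Its normalizing constant is at least $w_j$. Thus, with $\rho_j=\dist(\n^j,L_j)>0$, every fixed $g\in\R\times\R^d$ satisfies $\E\,[w_j|g\cdot u^j|/\rho_j]\le N(g)$. By Jensen's inequality,
\[
e^{-N(g)}\le\E\exp\Bigl(-\frac1{k+1}\sum_{j\le l}\frac{w_j|g\cdot u^j|}{\rho_j}\Bigr).
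\]
Take $g=(h,\vk a+x\V)$ and condition on the normals. Given $\V\cdot\n^1,\dots,\V\cdot\n^{j-1}$, the variable $\V\cdot\n^j/\rho_j$ is normal with variance one, so its density is below $1/2$. We integrate out $j=l,\dots,1$ in turn. The $j$th factor contributes at most $\min\{1,(k+1)/(xw_j)\}\le(k+2)/(1+xw_j)$.
\end{proof}

For $h>0$ define
\[
Q(h)=\frac1S\int\pk{E_s\cap E_{s+h}}ds,\qquad Q_0(h)=\frac1S\int p(s)p(s+h)\,ds.
\]

\begin{lem}\label{lem:two}
For all $h>0$,
\begin{align}
Q(h)&\le Q_0(h)+C|r(h)|\,q(\sigma(h))\,e^{-c|\m|^2\sigma(h)^2},\label{eq:Qa}\\
Q(h)&\le C\,q(\sigma(h))\,e^{-c(\beta h)^{1-H}}.\label{eq:Qb}
\end{align}
\end{lem}

\begin{proof}
Let $f_s$ be the indicator of $\cA_s$. Let $T_\varrho$ be the Mehler operator on $L^2(\gamma)$, which multiplies Hermite polynomials of degree $n$ by $\varrho^n$. Then $\pk{E_s\cap E_{s+h}}=\langle f_s,T_{r(h)}f_{s+h}\rangle$. Put $\varrho=\max(|r(h)|,1/2)$. The Hermite expansion gives
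\[
\pk{E_s\cap E_{s+h}}-p(s)p(s+h)\le|r(h)|\bigl(\langle f_s,T_\varrho f_s\rangle+\langle f_{s+h},T_\varrho f_{s+h}\rangle\bigr).
\]
By \eqref{eq:r}, the bound \eqref{eq:Qa} therefore follows from
\begin{equation}\label{eq:static}
\frac1S\int\langle f_s,T_\varrho f_s\rangle\,ds\le C\,q(\sqrt{1-\varrho})\,e^{-(1-\varrho)|\m|^2/16}.
\end{equation}

To prove this, write $\m=|\m|\vk e$ with $|\vk e|=1$. Keep the correlation $\varrho$ in the direction $\vk e$, and raise it to $(1+\varrho)/2$ on $\vk e^\perp$. This does not decrease any eigenvalue in an adapted Hermite basis, so it does not decrease the quadratic form. The new pair of Gaussian vectors can be written as $a\vk U\pm\vk\Xi$, where $a^2=(3+\varrho)/4\le1$ and $\vk U,\vk\Xi$ are independent and centered. The covariance of $\vk\Xi$ is at least $(1-\varrho)/4$ times the identity. The vector $\vk U$ is standard on $\vk e^\perp$ and has variance $1/(1+\lambda)$ along $\vk e$, where
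\[
\lambda=\frac{1-\varrho}{2(1+\varrho)}\in\Bigl[\frac{1-\varrho}4,\frac12\Bigr].
\]
By \eqref{eq:adm}, $a\vk U\pm\vk\Xi\in\cA_s$ implies $\vk U\pm\vk\Xi/a\in\cA_s$. Since $(\y\cdot\vk e)^2\ge2\,\y\cdot\m-|\m|^2$, the density of $\vk U$ satisfies
\[
\sqrt{1+\lambda}\,e^{-\lambda(\y\cdot\vk e)^2/2}\varphi(\y)\le2\,e^{(\lambda+\lambda^2)|\m|^2/2}\varphi(\y+\lambda\m).
\]
Apply \eqref{eq:inter} with $h=0$, $\vk a=-\lambda\m$ and $\z=\vk\Xi/a$. It bounds the left side of \eqref{eq:static} by $2e^{-\lambda(1-\lambda)|\m|^2/2}\,\E\,e^{-N(0,\vk\Xi)}$. In law, $\vk\Xi$ is $\frac12\sqrt{1-\varrho}\,\V$ plus an independent vector, so Lemma \ref{lem:small} gives \eqref{eq:static}.

For \eqref{eq:Qb}, write $r=r(h)$ and $\Y(s\pm h/2)=\sqrt{(1+r)/2}\,(\V'\pm x\V)$. Here $\V'$ is an independent copy of $\V$, and $x=\sqrt{(1-r)/(1+r)}\asymp\sigma(h)$. By \eqref{eq:adm} and \eqref{eq:inter},
\[
Q(h)\le\E\,e^{-N_*},\qquad N_*=N(h/2,x\V)=\tfrac h2\,N(1,2x\V/h).
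\]
We may assume $\beta>0$. By the definition of $\beta$, the closed convex set $\{\vk v:N(1,\vk v)\le\beta/2\}$ misses the open ball of radius $(\beta/2)^{1-H}$ about $\vk0$. So it lies in a half-space $\{\vk v\cdot\vk e'\ge(\beta/2)^{1-H}\}$ with $|\vk e'|=1$. Hence either $N_*\ge\beta h/4$, or
\[
\V\cdot\vk e'\ge y:=\frac{h(\beta/2)^{1-H}}{2x}\ge c(\beta h)^{1-H}.
\]
It follows that
\[
Q(h)\le e^{-\beta h/8}\,\E\,e^{-N_*/2}+e^{-y^2/2}\,\E\bigl[e^{y\V\cdot\vk e'-y^2/2}e^{-N_*}\bigr].
\]
The exponential tilt in the last expectation only shifts $\V$. Lemma \ref{lem:small} thus bounds both expectations by $Cq(\sigma(h))$, and \eqref{eq:Qb} follows.
\end{proof}

Let $\Theta=\int1_{E_s}\,ds$. Then $\E\Theta=S$, $\E\Theta^2=2S\int_0^\infty Q$, and $2S\int_0^\infty Q_0=S^2$. Put $h_0=(1+|\m|+\beta^H)^{-1/H}\le1$. We use \eqref{eq:Qb} if $\beta^H\ge1+|\m|$, and \eqref{eq:Qa} otherwise. In either case the factor multiplying $q(\sigma(h))$ is bounded and has integral at most $Ch_0$. Since $q(\sigma(h))$ is non-increasing, and $1+h^HW_j\le2(1+h^Hw_j)$ for $h\le h_0$, we get
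\[
\E\Theta^2\le S^2+CS\int_0^{h_0}q(h^H)\,dh\le S^2+CS\int_0^\infty\frac{dh}{\prod_{j\le k+1}(1+h^HW_j)}.
\]
The last integral is at most $C/\Lambda$. To see this, note that the integrand is at most $h^{-lH}/(W_1\cdots W_l)$ for each $l\le k+1$. If $1/H\notin\mathbb N$, take $l=k$ below $W_{k+1}^{-1/H}$ and $l=k+1$ above it. If $1/H=k$, take $l=k-1,k,k+1$ on the three intervals cut out by $W_k^{-1/H}$ and $W_{k+1}^{-1/H}$. By the Cauchy--Schwarz inequality,
\[
\pk{\Theta>0}\ge\frac{S^2}{S^2+CS/\Lambda}\ge c\min\{1,S\Lambda\}.
\]
This proves the lower bound. \qed

\subsection{The upper bound in Theorem \ref{th:main}}\label{sec:upper}
Replacing $\cA$ by $\cA\times\R^k$ changes neither the probability nor $S$ and $\Lambda$, so we assume $d>k$. Let $L_j$ be a subspace of dimension $j-1$ that attains $w_j$, put $L=L_{k+1}$, and let $\Pi$ be the orthogonal projection onto $L$. For $j=k,\dots,1$ choose a unit vector $\vk e_j\in L$ orthogonal to $L_j$ and to $\vk e_{j+1},\dots,\vk e_k$. This is possible because there are only $k-1$ constraints. We obtain an orthonormal basis of $L$ with
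\begin{equation}\label{eq:basis}
N(0,\vk e_j)\le w_j\quad(j\le k),\qquad\int|\n-\Pi\n|\,d\omega=w_{k+1}.
\end{equation}

Let $\delta=\frac12(2K_0)^{-1/(2H)}W_{k+1}^{-1/H}$. Then $r\ge1/2$ on $[0,2\delta]$, and each of $\delta\beta$, $\delta^H|\m|$, $\delta^Hw_{k+1}$ is at most one. Let $\vk v$ attain $\beta$, so that $\delta N(1,\vk v)\le1$ and $\delta^{1-H}|\vk v|\le1$. Define
\[
\vk\xi(h)=\frac{\Y(h)}{r(h)}-\Y(0),\qquad\ze(t)=\delta^{-H}\bigl(\vk\xi(\delta t)-\delta t\,\vk v\bigr),\quad0\le t\le2.
\]
The process $\vk\xi$ is independent of $\Y(0)$. By the Cauchy--Schwarz inequality, $|r(h)-r(h')|\le C|h-h'|^H$. Hence, for every unit vector $\vk e$,
\begin{equation}\label{eq:zeta}
\E\bigl(\vk e\cdot(\ze(t)-\ze(t'))\bigr)^2\le C|t-t'|^{2H},\qquad\pk{\max_{t\le2}|\vk e\cdot\ze(t)|>x}\le Ce^{-cx^2}.
\end{equation}
The second bound follows from the first and from $\ze(0)=\vk0$, by Dudley's entropy bound and the Borell--TIS inequality \cite{AT}. Put
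\[
\mathcal J(\vn)=\int_Le^{|\x|}\,\pk{\min_{t\le1}|\Pi\ze(t)-\x|\le\vn}d\x.
\]
Since $\dim L=k$, \eqref{eq:zeta} gives $\mathcal J(\vn)\le Ce^{2\vn}$. In the critical case we need the following improvement, proved in Section \ref{app:crit}.

\begin{lem}\label{lem:crit}
If $kH=1$ and $0<\vn\le1/2$, then $\mathcal J(\vn)\le C/\ln(1/\vn)$.
\end{lem}

Let $P=\pk{\bigcup_sE_s}$. If some $E_{s_0}$ occurs, then $\bigcup_{0\le h\le\delta}E_{s+h}$ occurs for all $s\in[s_0-\delta,s_0]$. Also, by \eqref{eq:adm}, $E_{s+h}$ implies $\Y(s+h)/r(h)\in\cA_{s+h}$. Using stationarity and conditioning on $\vk\xi$, we obtain
\begin{equation}\label{eq:sausage}
\delta P\le\int\pk{\bigcup\nolimits_{0\le h\le\delta}E_{s+h}}ds\le\E\,\Gamma(\cA-G),\qquad G=\{(h,\vk\xi(h)):0\le h\le\delta\}.
\end{equation}

Tile $L$ by closed boxes $B$ whose side along $\vk e_j$ is $\delta^{-H}/W_j$, and choose a corner $\x_B$ of each. Let $G_B$ consist of the points $(\delta t,\vk\xi(\delta t))$ with $t\le1$ and $\Pi\ze(t)\in B$. Such a point equals
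\[
\delta t(1,\vk v)+\delta^H(0,\x_B)+\delta^H(0,\Pi\ze(t)-\x_B)+\delta^H(0,\ze(t)-\Pi\ze(t)).
\]
We apply \eqref{eq:union} to $G_B$ and treat the four terms separately. The second term is constant on $G_B$, so it contributes exactly $\delta^H\m\cdot\x_B\le|\x_B|$. With \eqref{eq:basis} this gives
\[
\Gamma(\cA-G_B)\le S\,e^{1+|\x_B|+k+R},\qquad R=\delta^H\int\max_{t\le1}|(\n-\Pi\n)\cdot\ze(t)|\,d\omega.
\]
The variable $R$ is independent of $\Pi\ze$. The measure $\delta^H|\n-\Pi\n|\,d\omega$ has mass at most one, so Jensen's inequality and \eqref{eq:zeta} give $\E e^R\le C$.

The boxes have volume $\delta^{-kH}/(W_1\cdots W_k)$, and diameter at most $\vn:=\sqrt k\,\delta^{-H}/W_k=CW_{k+1}/W_k\le C$. Summing over the boxes in \eqref{eq:sausage}, we find
\[
P\le\frac{CS}\delta\sum_Be^{|\x_B|}\,\pk{G_B\ne\emptyset}\le CS\,\delta^{kH-1}\,W_1\cdots W_k\,\mathcal J(\vn).
\]
If $1/H\notin\mathbb N$, the right side is at most $CS\Lambda$ because $\mathcal J(\vn)\le C$. If $kH=1$, the same conclusion follows from this bound together with Lemma \ref{lem:crit}. This completes the proof of Theorem \ref{th:main}. \qed

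\subsection{Proof of Theorem \ref{th:exact}}\label{sec:exact}
All limits are taken along the given sequence of models, and constants may now depend on $K$. We have $r(h)=e^{-|h|/2}$, $\bb(s)=\al e^{-s/2}+\bmu e^{s/2}$ and $p(s)=F(\bb(s))$. The function $\psi=-\ln F$ is smooth, and convex by Pr\'ekopa's theorem \cite{Pr}. In the next lemmas $s$ is a random variable with law $\nu(ds)=p(s)\,ds/S$. Put $\et(s)=\nabla\psi(\bb(s))$, so that $\E\,\et(s)=\et$.

The Gaussian surface area of $\cA_s$ is $p(s)\sum_i\eta_i(s)$. By the Gaussian isoperimetric inequality it is at least $|\Psi'(\Psi^{-1}(p(s)))|$, whence
\begin{equation}\label{eq:iso}
\sum_i\eta_i(s)\ge\Psi^{-1}(p(s))\ge\Psi^{-1}(P_\infty).
\end{equation}
Put $\ell=\sqrt{2K\ln(2d)}$. By \eqref{eq:iso}, the hypothesis and \eqref{eq:simple},
\begin{equation}\label{eq:scales}
\ell=o(w),\qquad Sw^2\asymp P_\infty\to0.
\end{equation}
The next lemma, proved in Section \ref{app:lin}, shows that $\psi$ is nearly linear on the scale $1/w$.

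\begin{lem}\label{lem:breg}
For all $\x,\z\in\R^d$,
\[
0\le\psi(\x+\z)-\psi(\x)-\nabla\psi(\x)\cdot\z\le C\sum_i\Bigl(\ell\,\partial_i\psi(\x)+\frac{\ell^2}d\Bigr)z_i^2\,e^{C\ell^2z_i^2}.
\]
\end{lem}

Call a sequence of random vectors $\Z$ \emph{moderate} if $\Z$ is independent of $s$ and $\max_i\E\,e^{aw^2Z_i^2}$ stays bounded for some fixed $a>0$. Sums and maxima of a fixed number of moderate vectors are moderate. For moderate $\Z$, the variables $e^{-\et\cdot\Z}$ are bounded in $L^2$ by Jensen's inequality.

\begin{lem}\label{lem:lin}
If $\Z$ is moderate, then
\[
\E\Bigl|\frac{F(\bb(s)+\Z)}{p(s)}-e^{-\et\cdot\Z}\Bigr|\to0,\qquad\E\,|(\et(s)-\et)\cdot\Z|\to0.
\]
\end{lem}

\begin{proof}
Let $D=\psi(\bb(s)+\Z)-\psi(\bb(s))-\et\cdot\Z$. By Lemma \ref{lem:breg} and \eqref{eq:scales}, the variable $D-(\et(s)-\et)\cdot\Z$ is non-negative and has mean $O(\ell/w)$. In particular $\E D\to0$. Applying \eqref{eq:union} to a single point gives $\E[e^{-D}\mid\Z]\le1$. Hence the non-negative variable $e^{-D}-1+D$ tends to zero in $L^1$. Then so do $D$ and $e^{-D}-1$, which proves the second claim. The first follows from the Cauchy--Schwarz inequality, since $\E[\,|e^{-D}-1|\mid\Z]$ is at most $2$ and tends to zero in probability.
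\end{proof}

\begin{lem}\label{lem:drift}
Let $\theta$ be the quantile of $e^{s/2}$ of a fixed order in $(0,1)$. Then
\[
\max_i\theta\mu_i=O(w),\qquad\sum_i\eta_i|\theta\mu_i-\bar\mu_i|=o(w^2),\qquad\max p=o(Sw^2).
\]
\end{lem}

\begin{proof}
Integration by parts gives $\E[\X(1)\mid\X(1)\ge\x]=\Sigma\nabla\psi(\x)$. Hence $b_i(s)\le\sum_j\eta_j(s)$, and so $\mu_i\E e^{s/2}\le w$. The first claim follows from Markov's inequality.

Let $\kappa(s)=\et(s)\cdot\bb(s)$. Differentiating $F(\x/\sqrt{1+t})=\E F(\x+\X(t))$ at $t=0$ gives
\[
\kappa(s)=\et(s)^\top\Sigma\,\et(s)-\tr\bigl(\Sigma\nabla^2\psi(\bb(s))\bigr).
\]
Letting $\z\to\vk0$ in Lemma \ref{lem:breg} bounds the trace by $C(\ell\sum_i\eta_i(s)+\ell^2)$. The quadratic term is at least $|\m|^2+2(\et(s)-\et)\cdot\Sigma\et$, and $\Sigma\et/w^2$ is moderate. So Lemma \ref{lem:lin} gives $\E(|\m|^2-\kappa)_+=o(w^2)$. On the other hand, by \eqref{eq:union},
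\[
\int F\bigl(\bb(s)/\sqrt{1+t}\bigr)\,ds\le S\,\E\,e^{-\et\cdot\X(t)}=Se^{t|\m|^2/2},
\]
and Fatou's lemma, as $t\downarrow0$, gives $\E\kappa\le|\m|^2$. Therefore
\begin{equation}\label{eq:kappa}
\E\bigl|\kappa-|\m|^2\bigr|=o(w^2).
\end{equation}

Put $g(s)=e^{s/2}\,\et(s)\cdot\bmu\in[0,\kappa(s)]$, $\phi=-\ln p$ and $f_0=\max p/S$. Then
\[
\phi'=g-\kappa/2,\qquad\phi''\ge\kappa/4,\qquad\E\phi'=0,\qquad\E|\phi'|=2f_0.
\]
Since $\theta\bmu/w^2$ is moderate, Lemma \ref{lem:lin} also gives
\begin{equation}\label{eq:g}
\E\bigl|\theta e^{-s/2}g(s)-\theta\,\et\cdot\bmu\bigr|=o(w^2).
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\theta\,\et\cdot\bmu=|\m|^2/2+o(w^2),\qquad\E\bigl|g-|\m|^2/2\bigr|=o(w^2).
\end{equation}
It suffices to consider subsequences along which $|\m|^2/w^2\to\chi\in[0,1]$.

If $\chi=0$, then $\E g=o(w^2)$. Restricting \eqref{eq:g} to the event $\{e^{s/2}\ge\theta\}$, which has a fixed positive probability, we get $\theta\,\et\cdot\bmu=o(w^2)$.

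If $\chi>0$, then $\phi''\ge\chi w^2/8$ with probability tending to one. The interval $\{|\phi'|\le4f_0\}$ has probability at least $1/2$, and the integral of $\phi''\,d\nu$ over it is at most $8f_0^2$. Hence $f_0\to\infty$. A log-concave density with maximum $f_0$ has variance at most $f_0^{-2}$ \cite{Fr}, so $e^{s/2}/\theta\to1$ in probability. The variables $g/w^2$ are uniformly integrable by \eqref{eq:kappa}. Thus \eqref{eq:g} yields $\E|g-\theta\,\et\cdot\bmu|=o(w^2)$. As $\E g=\E\kappa/2$, \eqref{eq:claim} follows.

The vectors $\theta\bmu$ and $\bar\bmu$ are proportional and $\et\cdot\bar\bmu=|\m|^2/2$, so \eqref{eq:claim} gives the second assertion. With \eqref{eq:kappa} it also gives $2f_0=\E|g-\kappa/2|=o(w^2)$, which is the third.
\end{proof}

\begin{lem}\label{lem:fdd}
Let $j$ run over a fixed finite set, let $\Z_j$ be moderate, and let $0\le t_j=O(w^{-2})$. Then
\[
\E\Bigl|\frac{F\bigl(\bb(s)+\max_j(\Z_j+t_je^{s/2}\bmu)\bigr)}{p(s)}-e^{-\et\cdot\max_j(\Z_j+t_j\bar\bmu)}\Bigr|\to0.
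\]
\end{lem}

\begin{proof}
If $e^{s/2}$ is replaced by a quantile $\theta$, the claim follows from Lemmas \ref{lem:lin} and \ref{lem:drift}. By monotonicity of $F$, it then holds on the event that $e^{s/2}$ lies between its quantiles of orders $\vn$ and $1-\vn$. Off this event, bound both terms by their values at $t_j=0$. By Lemma \ref{lem:lin} and independence, they contribute at most $O(\vn)+o(1)$. Now let $\vn\to0$.
\end{proof}

\emph{The comparison model.} Let $\varpi(d\x)=\prod_i\eta_ie^{-\eta_ix_i}\,d\x$ on the whole of $\R^d$, so that $\varpi\{\x\ge\z\}=e^{-\et\cdot\z}$. Put
\[
\M=\varpi\otimes\mathbb P,\qquad\widetilde E_t=\{\x+\X(t)-\bar\bmu t\ge\vk0\}.
\]
Since $\E\,e^{\et\cdot(\X(t)-\bar\bmu t)}=1$, the process $\x+\X(t)-\bar\bmu t$ is stationary under $\M$. The integral in \eqref{eq:H} equals $\M(\bigcup_{t\le R}\widetilde E_t)$. It is therefore subadditive in $R$, and it is at most $\E\exp(\et\cdot\max_{t\le R}\X(t))<\infty$. So $\cH$ exists.

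Fix $n\in\mathbb N$ and put $h=1/(nw^2)$. Decomposing according to the last visit gives
\[
\cH^{(n)}:=\lim_{l\to\infty}\frac1{lh}\M\Bigl(\bigcup_{j=0}^l\widetilde E_{jh}\Bigr)=\frac1h\M\Bigl(\widetilde E_0\setminus\bigcup_{j\ge1}\widetilde E_{jh}\Bigr)\le\frac1h.
\]

\emph{Comparison on a grid.} Let $t_j=e^{jh}-1$. By independence of increments and scaling, the events $E_{s+jh}$, $j\ge0$, have the same joint law as the events
\begin{equation}\label{eq:rep}
\{A\V\ge\bb(s)-\X(t_j)+t_je^{s/2}\bmu\},
\end{equation}
with $\V$ independent of $\X$. Lemma \ref{lem:fdd} applies to each finite intersection of these. Replacing $t_j$ by $jh$ in its exponent causes an error $o(1)$, since $t_j-jh=O(w^{-4})$. By inclusion--exclusion, for each fixed $l$,
\begin{equation}\label{eq:grid}
\int\Bigl|\mathbb P\Bigl\{E_s\setminus\bigcup_{j=1}^lE_{s+jh}\Bigr\}-p(s)\,\M\Bigl(\widetilde E_0\setminus\bigcup_{j=1}^l\widetilde E_{jh}\Bigr)\Bigr|\,ds=o(S).
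\end{equation}

We show that this holds also for $l=\infty$. Lemma \ref{lem:par}(ii) gives $q(x)e^{-c|\m|^2x^2}\le C(wx)^{-3}$. Hence \eqref{eq:Qa} yields $Q(t)\le Q_0(t)+C(w^2t)^{-3/2}$ for all $t>0$. Since $p$ is unimodal, $\sum_{j\ge1}Q_0(jh)\le S/h+\max p\to0$ by \eqref{eq:scales}. In the comparison model, an exponential tilt and Lemma \ref{lem:small} give
\begin{equation}\label{eq:Mtwo}
\begin{split}
\M(\widetilde E_0\cap\widetilde E_t)&=\E\exp\Bigl(\tfrac12\et\cdot(\X(t)-\bar\bmu t)-\tfrac12\sum_i\eta_i|X_i(t)-\bar\mu_it|\Bigr)\\
&\le Ce^{-|\m|^2t/8}q(\sqrt t)\le C(w^2t)^{-3/2}.
\end{split}
\end{equation}
Thus the indices $j>l$ change the left side of \eqref{eq:grid} by at most $S(Cn^{3/2}l^{-1/2}+o(1))$, and \eqref{eq:grid} holds for $l=\infty$. By the Borel--Cantelli lemma, only finitely many of the events $E_{s+jh}$ occur. So, uniformly in $a\in\R$,
\begin{equation}\label{eq:Pn}
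\begin{split}
P^{(n)}(a)&:=\frac1h\int_a^{a+h}\mathbb P\Bigl\{\bigcup_{j\ge0}E_{s+jh}\Bigr\}ds=\frac1h\int_a^\infty\mathbb P\Bigl\{E_s\setminus\bigcup_{j\ge1}E_{s+jh}\Bigr\}ds\\
&\ =\cH^{(n)}\int_a^\infty p(s)\,ds+o(Sw^2).
\end{split}
\end{equation}

\emph{Removing the grid.} Define moderate vectors $\vk O$ and $\X^*$ by
\[
O_i=\max\{|X_i(t)-X_i(t')|:\ t,t'\le2nh,\ |t-t'|\le2h\},\qquad X_i^*=\max_{t\le2nh}X_i(t).
\]
The law of $(wO_i,wX_i^*)$ depends only on $n$. By the Cauchy--Schwarz and Jensen inequalities,
\[
\E\bigl[(e^{\et\cdot\vk O}-1)e^{\et\cdot\X^*}\bigr]\le\vn_n:=\bigl(\E(e^{wO_1}-1)^2\ \E\,e^{2wX_1^*}\bigr)^{1/2},
\]
and $\vn_n\to0$ as $n\to\infty$. Since $\bar\bmu\ge\vk0$, a visit during $[0,nh]$ implies a visit at a grid point of this interval once the barrier is lowered by $\vk O$. Given $\X$, lowering the barrier multiplies the $\varpi$-measure by $e^{\et\cdot\vk O}$, and before lowering this measure is at most $e^{\et\cdot\X^*}$. Hence $\M(\bigcup_{t\le nh}\widetilde E_t\setminus\bigcup_{j=0}^n\widetilde E_{jh})\le\vn_n$, and by stationarity
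\begin{equation}\label{eq:HHn}
0\le\cH-\cH^{(n)}\le\vn_nw^2.
\end{equation}
The same inclusion holds in the representation \eqref{eq:rep} for large $w$. Apply Lemma \ref{lem:fdd} and inclusion--exclusion to the two grid unions, with and without $\vk O$. This gives
\[
\int D_n(s)\,ds\le(\vn_n+o(1))S,\qquad D_n(s):=\mathbb P\Bigl\{\bigcup_{0\le t\le nh}E_{s+t}\setminus\bigcup_{j=0}^nE_{s+jh}\Bigr\}.
\]

Let $P(a)=\mathbb P\{\bigcup_{s\ge a}E_s\}$. For every $s\le a$ we have $P(a)\le\mathbb P\{\bigcup_{j\ge0}E_{s+jh}\}+\sum_{l\ge0}D_n(s+lnh)$. Average this over $s\in[a-nh,a]$, and use that $P^{(n)}$ is non-increasing. We get
\[
P^{(n)}(a)\le P(a)\le P^{(n)}(a-nh)+w^2\int D_n(s)\,ds.
\]
By Lemma \ref{lem:drift}, $\cH^{(n)}\int_{a-nh}^ap\le n\max p=o(Sw^2)$. Combining these bounds with \eqref{eq:Pn} and \eqref{eq:HHn}, and then letting $n\to\infty$, we obtain
\[
\sup_a\Bigl|P(a)-\cH\int_a^\infty p(s)\,ds\Bigr|=o(Sw^2)=o(P_\infty).
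\]
Letting $a\to-\infty$ gives $P_\infty\sim S\cH$. It follows that $P(a)/P_\infty-\nu[a,\infty)\to0$ uniformly in $a$.

Finally, $\Y(-s)$ has the same law as $\Y(s)$, and reversing time interchanges $\al$ and $\bmu$. The reversed models satisfy the hypotheses of the theorem. For them, the last statement reads $\pk{\ln\tau\le a}/P_\infty-\nu(-\infty,a]\to0$ uniformly in $a$. This is the assertion about $\tau$. \qed

\subsection{Proofs for the special cases}\label{sec:cases}
In the first two corollaries, $b_i(s)=x\cosh((s-s_0)/2)$ with $s_0=\ln(\alpha/\mu)$.

\begin{proof}[Proof of Corollary \ref{cor:iid}]
Here $p(s)=\Psi(b_1(s))^d$. Laplace's method gives $S\sim\Psi(x)^d\sqrt{8\pi/(x\mathfrak hd)}$ and $w\sim\mathfrak hd$. It also shows that $\nu$ is asymptotically normal with mean $s_0$ and variance $4/(x\mathfrak hd)$. By \eqref{eq:simple}, Theorem \ref{th:exact} applies and $\cH\asymp w^2$. It remains to show that $\cH/w^2$ has a universal limit.

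We have $\eta_i=w/d$ and $\bar\mu_i=w/(2d)$. For finitely many fixed times $t_j\ge0$, the law of large numbers gives
\[
\M\Bigl(\bigcap_j\widetilde E_{t_j/w^2}\Bigr)=\E\exp\Bigl(-\frac1d\sum_i\max_j\Bigl(\frac{t_j}{2d}-B_i(t_j)\Bigr)\Bigr)\to\exp\bigl(-\E\max_jB_1(t_j)\bigr).
\]
Hence $n\M(\widetilde E_0\setminus\bigcup_{j=1}^l\widetilde E_{jh})$ has a limit depending only on $n$ and $l$. By \eqref{eq:Mtwo} and \eqref{eq:HHn}, this quantity differs from $\cH/w^2$ by at most $\vn_n+Cn^{5/2}l^{-1/2}$. Therefore $\cH/w^2$ converges to a universal constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pos}]
Let $\psi_1(y)=\psi(y,\dots,y)$ for $y\ge1$. As in \eqref{eq:iso}, $\psi_1'\ge c\sqrt{\psi_1}$. The mean of $\V$ given $A\V\ge(y,\dots,y)$ is $\vk a=A^\top\nabla\psi$. By Jensen's inequality, $e^{|\vk a|^2/2}=\E e^{\vk a\cdot\V}\ge e^{-\psi_1+|\vk a|^2}$. Thus $\varrho\,(\psi_1')^2\le|\vk a|^2\le2\psi_1$, and so $(\sqrt{\psi_1})'\asymp1$.

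Put $\lambda=\sqrt{\ln(1/p_0)}\ge1$. For $y\ge0$ we get $\psi_1'(x+y)\asymp\lambda+y$ and $\psi_1(x+y)-\psi_1(x)\asymp y(\lambda+y)$. Substituting $y=b_1(s)-x$ and integrating in $s$ gives $S\asymp p_0(x\lambda)^{-1/2}$ and $w\asymp\lambda$. Now apply \eqref{eq:simple}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pick}]
Replace $\al$ by $u\al$ and let $u\to\infty$, all else being fixed. Let $\varphi_\Sigma$ be the density of $\X(1)$. The multivariate Mills ratio \cite{Sa} states that $F(\x)\sim\varphi_\Sigma(\x)/\prod_i(\Sigma^{-1}\x)_i$ when all $(\Sigma^{-1}\x)_i\to\infty$. Applied also to the faces, it gives $\partial_i\psi(\x)\sim(\Sigma^{-1}\x)_i$. Laplace's method around $t=ut_0$ then yields
\[
\eta_i\sim\sqrt{ut_0}\,a_i,\qquad S\sim\frac{C_I\,u^{(1-d)/2}e^{-\widehat gu/2}}{ut_0\prod_ia_i}.
\]
Here, as in \cite{DHJR}, $g(t)=(\al+t\bmu)^\top\Sigma^{-1}(\al+t\bmu)/t$, $\widehat g=g(t_0)$, and $C_I=((2\pi t_0)^d\det\Sigma)^{-1/2}\int e^{-g''(t_0)x^2/4}dx$. Thus $1+|\m|+w_j\sim\sqrt{ut_0}\,\widetilde W_j$. By \eqref{eq:DHJR}, $P_\infty/S\sim ut_0\,\cH_I\prod_ia_i$. The claim follows from \eqref{eq:intro}.
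\end{proof}

\section{Appendix}

\subsection{Convex geometry}\label{app:geom}

\begin{proof}[Proof of Lemma \ref{lem:tangent}]
We use only that $\cA$ is closed and convex with $0<S<\infty$. Suppose first that $\cA$ is bounded. For a continuous function $f$ on the unit sphere of $\R^{1+d}$, let
\[
\cA[t]=\bigl\{x:\ x\cdot u\ge\min_{y\in\cA}y\cdot u-tf(u)\ \text{ for all }|u|=1\bigr\}.
\]
Aleksandrov's variational formula for measures with a continuous density \cite[Section 2]{KL} states that the derivative of $\Gamma(\cA[t])$ at $t=0$ is the integral of $f$ against the weighted surface area measure. In our notation this is $S\int f\,d\omega$. The set $\{(t,x):x\in\cA[t]\}$ is convex. By Pr\'ekopa's theorem that marginals of log-concave functions are log-concave, $\ln\Gamma(\cA[t])$ is concave in $t$. Hence
\[
\Gamma(\cA[1])\le S\exp\Bigl(\int f\,d\omega\Bigr).
\]
The set in \eqref{eq:union} lies in $\cA[1]$ for $f(u)=\max_{g\in G}g\cdot u$. The set in \eqref{eq:inter} lies in $\cA[1]$ for $f(u)=\vk a\cdot\n-|hu_0+\z\cdot\n|$.

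If $\cA$ is unbounded, apply this to its intersection with the centered ball of radius $R$. The weighted area of the spherical part of the boundary is an integrable function of $R$, with integral $S$. So it tends to zero along some sequence $R\to\infty$. Along this sequence the right sides converge because $\omega$ is finite, and the left sides converge monotonically.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:par}]
(i) The set $\cA$ is convex because $e^{-Hs}$ and $e^{(1-H)s}$ are convex and $\al,\bmu\in\cU$. The dilation property holds because $\bb(s)\in\cU$. As $-\al\notin\cU$, some linear functional is non-negative on $\cU$ and positive at $\al$. Therefore $p(s)\le\Psi(ae^{-Hs})$ for some $a>0$. If $T=\infty$, then likewise $p(s)\le\Psi(a'e^{(1-H)s})$. So $0<S<\infty$.

Let $\mathcal P=\bigcup_s\cA_s$. For almost every $\y\in\mathcal P$, the line $\R\times\{\y\}$ meets $\cA$ in a bounded segment whose only boundary points are its two ends. Hence
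\[
N(1,\vk0)=2\gamma(\mathcal P)/S,\qquad\Gamma\bigl(\cA-[0,\vn]\times\{\vk0\}\bigr)=S+\vn\gamma(\mathcal P).
\]
For $0\le h\le\vn$ we have $\bb(s+h)-e^{-\vn}\bb(s)\in\cU$, so $\cA_{s+h}\subset e^{-\vn}\cA_s$. By \eqref{eq:union},
\[
S+\vn\gamma(\mathcal P)\le\int\gamma(e^{-\vn}\cA_s)\,ds=\E\,\Gamma\bigl(\cA-(0,\sqrt{e^{2\vn}-1}\,\V)\bigr)\le S\,e^{(e^{2\vn}-1)|\m|^2/2}.
\]
Letting $\vn\to0$ gives $\beta\le N(1,\vk0)\le2|\m|^2$.

(ii) Let $L$ attain $w_{k+1}$, let $\Pi$ be the projection onto $L$, and put $\rho_i=\dist(\n_i,L)\le1$. If all $\Sigma_{ij}\ge0$, then
\[
w-w_{k+1}\le\sum_i\eta_i(1-\rho_i^2)=\tr\Bigl(\Pi\sum_i\eta_i\n_i\n_i^\top\Bigr)\le\sqrt k\,\Bigl(\sum_{i,j}\eta_i\eta_j\Sigma_{ij}^2\Bigr)^{1/2}\le\sqrt k\,|\m|.
\]
Now let $\|\Sigma^{-1}\|\le K$. At most $k$ indices have $\rho_i<((k+1)K)^{-1/2}$. Otherwise some unit vector $\vk a$, supported on $k+1$ such indices, would satisfy $\Pi\sum_ia_i\n_i=\vk0$, and then $\vk a^\top\Sigma\vk a<1/K$. These exceptional indices contribute at most $\sqrt k\,|\et|\le\sqrt{kK}\,|\m|$ to $w$. The others contribute at most $\sqrt{(k+1)K}\,w_{k+1}$.
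\end{proof}

\subsection{Proof of Lemma \ref{lem:crit}}\label{app:crit}
Here $H=1/k\le1/2$. We write $\ze$ for $\Pi\ze$, and let $\mathcal F_t$ be generated by $\Pi\Y(s)$, $s\le\delta t$. For $t,v\in(0,1]$, the conditional law of $\ze(t+v)$ given $\mathcal F_t$ is normal. By \eqref{eq:A}, its covariance is a multiple of the identity of order $v^{2H}$. Denote its mean by $\ze(t)+\vk\Delta(t,v)$, and put
\[
M_t^2=\int_\vn^1\frac{|\vk\Delta(t,v)|^2}{v^{2H}}\,\frac{dv}v.
\]

\emph{Step 1: a tail bound for $M_t$.} The variable $M_t$ is the norm of a Gaussian element of $L^2([\vn,1],dv/v;L)$, and $\E M_t^2\le C\ln(1/\vn)$ by \eqref{eq:zeta}. We claim that the covariance operator of this element has norm at most $C$.

The coordinates are independent, and conditional expectation does not increase variance. Put $s=\delta t$ and $h=\delta v$. It is then enough to bound, for $\int_0^\delta a(h)^2\,dh/h\le1$, the variances of
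\[
\int_0^\delta\frac{a(h)}{h^H}\,\frac{Y_1(s+h)-Y_1(s)}{r(s+h)}\,\frac{dh}h\qquad\text{and}\qquad Y_1(s)\int_0^\delta\frac{a(h)}{h^H}\Bigl(\frac1{r(s+h)}-\frac1{r(s)}\Bigr)\frac{dh}h.
\]
Let $\pi$ be the spectral measure of $r$. By \eqref{eq:A} and the truncation inequality for characteristic functions, $\pi\{|\lambda|>x\}\le Cx^{-2H}$ for all $x>0$. Put $\chi(\lambda,h)=\min(1,|\lambda|h)$. A direct integration and a dyadic decomposition give
\[
\int_0^\infty\frac{\chi(\lambda,h)}{h^H}\frac{dh}h=C|\lambda|^H,\qquad\int|\lambda|^H\chi(\lambda,h)\,\pi(d\lambda)\le Ch^H.
\]
By the Cauchy--Schwarz inequality, the first variance is at most
\[
C\int\Bigl(\int_0^\delta|a(h)|\frac{\chi(\lambda,h)}{h^H}\frac{dh}h\Bigr)^2\pi(d\lambda)\le C\int_0^\delta\frac{a(h)^2}{h^H}\int|\lambda|^H\chi(\lambda,h)\,\pi(d\lambda)\,\frac{dh}h\le C.
\]
The second is bounded because $|r(s+h)-r(s)|\le2\int(|\lambda|h)^{3H/2}\pi(d\lambda)\le Ch^{3H/2}$. This proves the claim. By Gaussian concentration, there is a constant $C_1$ such that
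\[
\pk{M_t^2>C_1\ln(1/\vn)}\le\vn^{2k+2}.
\]

\emph{Step 2: a stopping time.} Divide $[0,1]$ into $\lceil\vn^{-2k}\rceil$ equal intervals, and let $\mathcal T$ be the set of their right endpoints. Let $\mathcal B$ be the event that $M_t^2>C_1\ln(1/\vn)$ for some $t\in\mathcal T$, or that $\ze$ oscillates by more than $\vn$ on one of the intervals. On a given interval the latter has probability at most $Ce^{-c/\vn^2}$, by the rescaled form of \eqref{eq:zeta}. So $\pk{\mathcal B}\le C\vn^2$.

Fix $\x\in L$. Let $\vartheta$ be the first $t\in\mathcal T$ with $|\ze(t)-\x|\le2\vn$ and $M_t^2\le C_1\ln(1/\vn)$. This is a stopping time. It is finite if $\mathcal B$ fails and $\ze$ comes within $\vn$ of $\x$ during $[0,1]$. On $\{\vartheta<\infty\}$, the set of $v\in[\vn,1]$ with $|\vk\Delta(\vartheta,v)|^2\le2C_1v^{2H}$ has $dv/v$-measure at least $\frac12\ln(1/\vn)$. For such $v$ we have $\vn\le v^H$, and hence
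\[
\pk{|\ze(\vartheta+v)-\x|\le\vn\mid\mathcal F_\vartheta}\ge c\,\vn^kv^{-kH}=c\,\vn^k/v.
\]
Integration in $v$ gives
\[
c\,\vn^k\ln(1/\vn)\,\pk{\vartheta<\infty}\le\int_0^2\pk{|\ze(t)-\x|\le\vn}dt.
\]
By \eqref{eq:zeta}, the integral of the right side against $e^{|\x|}d\x$ is at most $C\vn^k$. The event $\mathcal B$ contributes to $\mathcal J(\vn)$ at most $C\,\E[1_{\mathcal B}\exp(2\max_{t\le1}|\ze(t)|)]\le C\vn$. Therefore $\mathcal J(\vn)\le C/\ln(1/\vn)$. \qed

\subsection{Proof of Lemma \ref{lem:breg}}\label{app:lin}
The lower bound is the convexity of $\psi$. For the upper bound, let $\vk U$ have the law of $\X(1)$ given $\X(1)\ge\x$. Put
\[
a_i=1/\ell+2|z_i|,\qquad v_i(y_i)=z_i\bigl(1-(y_i-x_i)/a_i\bigr)_+.
\]
The map $\y\mapsto\y+\vk v(\y)$ is a bijection from $\{\y\ge\x\}$ onto $\{\y\ge\x+\z\}$, and $|v_i'|\le1/2$. A change of variables gives
\[
\frac{F(\x+\z)}{F(\x)}=\E\Bigl[\exp\bigl(-\vk v^\top\Sigma^{-1}\vk U-\tfrac12\vk v^\top\Sigma^{-1}\vk v\bigr)\prod_i(1+v_i')\Bigr],
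\]
where $\vk v$ and $v_i'$ are evaluated at $\vk U$. By the divergence theorem, $\E[\sum_iv_i'-\vk v^\top\Sigma^{-1}\vk U]=-\nabla\psi(\x)\cdot\z$. We use Jensen's inequality, the bound $\ln(1+y)\ge y-y^2$ for $|y|\le1/2$, and $K/2+a_i^{-2}\le2\ell^2$. They give
\begin{equation}\label{eq:breg}
\psi(\x+\z)-\psi(\x)-\nabla\psi(\x)\cdot\z\le2\ell^2\sum_iz_i^2\,\pk{U_i-x_i<a_i}.
\end{equation}

Given the other coordinates, $U_i-x_i$ has a density $f_\lambda(y)$ on $[0,\infty)$ proportional to $e^{\lambda y-\varsigma y^2/2}$. Here $\varsigma=(\Sigma^{-1})_{ii}\le K$, the parameter $\lambda$ is random, and $\E f_\lambda(0)=\partial_i\psi(\x)$. If $\lambda\le\ell+Ka_i$, the conditional probability of $[0,a_i)$ is at most $a_if_\lambda(0)e^{\ell a_i+Ka_i^2}$. If $\lambda>\ell+Ka_i$, it is at most $\Psi((\lambda-\varsigma a_i)/\sqrt\varsigma)\le e^{-\ell^2/(2K)}=1/(2d)$, because conditioning a normal variable to be positive makes it stochastically larger. Since $K\le\ell^2$,
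\[
\pk{U_i-x_i<a_i}\le\frac C\ell\,\partial_i\psi(\x)\,e^{C\ell^2z_i^2}+\frac1{2d}.
\]
Inserting this into \eqref{eq:breg} completes the proof. \qed

\end{document}
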